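\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\Mohle}{M\"ohle}
\newcommand{\prob}{\mathbb P}
\newcommand{\Nat}{\mathbb N}
\newcommand{\FM}{{\rm FM}}
\newcommand{\ed}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that consistent solutions of \Mohle's recursion
come from $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\Mohle\ found a recursion for the law of the partition created by neutral
mutations on the tree of a $\Lambda$-coalescent. Dong, Gnedin and Pitman
proved a converse: if an exchangeable partition of $\Nat$, other than the
one-block partition, obeys a recursion of this form, then the coefficients
are those of a $\Lambda$-coalescent with mutations. Here we obtain their
theorem by summing the recursion over the partitions in which $1,\ldots,m$
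lie in different blocks. The resulting identity expresses the coefficients
through the differences of one sequence, to which Hausdorff's moment theorem
applies.
\end{abstract}

\section{Introduction}

Kingman \cite{kingman82a,kingman82b} introduced the coalescent as a model for
the ancestry of a sample of genes, and showed that Poisson mutations on its
tree divide the sample into types according to the Ewens sampling formula.
Pitman \cite{lambda} and Sagitov \cite{sagitov} allowed more than two lines to
merge at once, at rates given by a measure $\Lambda$ on $[0,1]$. For these
coalescents \Mohle\ \cite{moehle} described the partition into types by a
recursion in the sample size. Its coefficients form a triangular stochastic
matrix $q$, computed from $\Lambda$ and the mutation rate $\rho$.

The recursion makes sense for every triangular stochastic matrix, but the
random partitions it defines for different sample sizes need not be
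restrictions of one partition of $\Nat$. The main theorem of Dong, Gnedin and
Pitman \cite[Theorem 13]{DGP} says that, the one-block partition aside, they
are so exactly when $q$ comes from a pair $(\Lambda,\rho)$. It also identifies
these partitions as the final states of coalescents with freeze, in continuous
or in discrete time. The proof in \cite{DGP} goes through a theory of finite
partitions, based on a backward recursion for $q$ and on uniqueness of the
stationary law of an auxiliary Markov chain. Dong \cite{dong} takes the same
route for simultaneous multiple collisions, and we know of no other proof.

Here we solve for $q$ directly. Let $s_m$ be the probability that
$1,\ldots,m$ lie in different blocks, and let $S_n$ be an exchangeable random
subset of $\{1,\ldots,n\}$ whose size is distributed according to the $n$th
row of $q$. One summation of the recursion gives
\[
\frac{\prob(S_n\mbox{ contains at least two of }1,\ldots,m)}
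     {\prob(S_n=\{1\})}
=m\Bigl(\frac{s_{m-1}}{s_m}-1\Bigr)\qquad(m\le n).
\]
The right side does not depend on $n$. Taking differences in $m$ therefore
recovers all rows of $q$ from the same sequence, and nonnegativity of $q$
becomes Hausdorff's condition for the existence of $\Lambda$. Beyond
Hausdorff's theorem, we use only Kolmogorov's extension theorem and elementary
facts about finite Markov chains.

Section \ref{notation} fixes the notation and writes the recursion as a sum
over subsets. Section \ref{freeze} gives the standard arguments which lead
from coalescents to the recursion. The converse is proved in Section
\ref{infinite}, which ends with the full theorem (Theorem \ref{main}).
Section \ref{finite} is a supplement, with a short proof of the companion
result of \cite{DGP} on finite partitions. Section \ref{comparison} compares
our argument with earlier work.

\section{Notation and background}\label{notation}

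Let $[n]=\{1,\ldots,n\}$. A random partition $\Pi$ of $\Nat$ is
{\em exchangeable} if, for every finite set $F\subset\Nat$ and every partition
$\sigma$ of $F$,
\begin{equation}\label{eppf}
\prob(\Pi\mbox{ restricted to }F\mbox{ is }\sigma)=p(n_1,\ldots,n_\ell),
\end{equation}
where $n_1,\ldots,n_\ell$ are the block sizes of $\sigma$ and $p$ is a
symmetric function, the {\em exchangeable partition probability function}
(EPPF). We abbreviate the right side to $p(\sigma)$, and write $\Pi_n$ for the
restriction of $\Pi$ to $[n]$.

A {\em decrement matrix} is an array $q=(q(n:k),\,1\le k\le n<\infty)$ of
nonnegative numbers with row sums $1$. {\em \Mohle's recursion} is the system
of equations
\begin{equation}\label{rec}
\begin{split}
p(n_1,\ldots,n_\ell)={}&\frac{q(n:1)}{n}\sum_{j:\,n_j=1}
  p(\ldots,\widehat{n_j},\ldots)\\
&+\sum_{k=2}^n q(n:k)\sum_{j:\,n_j\ge k}
  \frac{\binom{n_j}{k}}{\binom nk}\,p(\ldots,n_j-k+1,\ldots),
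\end{split}
\end{equation}
where $n=n_1+\cdots+n_\ell\ge2$ and the hat marks an omitted part. The right
side involves only sample sizes below $n$. So for each $q$ there is exactly
one solution with $p(1)=1$. It is symmetric, and we denote it by $p_q$.

For a finite nonnegative measure $\Lambda$ on $[0,1]$, possibly zero, and for
$\rho>0$, put
\[
\lambda_{n,k}=\int_{[0,1]}x^{k-2}(1-x)^{n-k}\Lambda(dx),\qquad
\Phi(n:k)=\binom nk\lambda_{n,k}\qquad(2\le k\le n),
\]
and $\Phi(n:1)=\rho n$. The decrement matrix of the pair $(\Lambda,\rho)$ is
\begin{equation}\label{M}
q_{\Lambda,\rho}(n:k)=\frac{\Phi(n:k)}{\Phi(n)},\qquad
\Phi(n)=\sum_{k=1}^n\Phi(n:k).
\end{equation}

For a real sequence $h(0),h(1),\ldots$ let $\nabla h(i)=h(i)-h(i+1)$.
{\em Hausdorff's theorem} \cite[Section VII.3]{feller} states that if
$\nabla^jh(i)\ge0$ for all $i,j\ge0$, then $h(i)=\int(1-x)^i\Lambda(dx)$ for a
unique finite nonnegative measure $\Lambda$ on $[0,1]$. In that case
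\begin{equation}\label{hausdorff}
\nabla^jh(i)=\int_{[0,1]}x^j(1-x)^i\Lambda(dx)\qquad(i,j\ge0).
\end{equation}

We shall use (\ref{rec}) in a form without binomial coefficients. Given $q$,
let $S_n$ be a random nonempty subset of $[n]$ with
\[
\prob(S_n=A)=q(n:k)\Big/\binom nk\qquad(|A|=k),
\]
and let $r_n=\prob(S_n=\{1\})=q(n:1)/n$. For nonempty $A\subseteq[n]$ put
\[
A^\circ=A\quad\mbox{if }|A|=1,\qquad
A^\circ=A\setminus\{\min A\}\quad\mbox{if }|A|\ge2.
\]
Say that $A$ {\em fits} a partition $\sigma$ of $[n]$ if either $A$ is a
singleton block of $\sigma$, or $|A|\ge2$ and $A$ lies within one block of
$\sigma$. Write $\sigma-A^\circ$ for the restriction of $\sigma$ to
$[n]\setminus A^\circ$. Since a block of size $n_j$ has $\binom{n_j}{k}$
subsets of size $k$, the recursion (\ref{rec}) reads
\begin{equation}\label{setrec}
p(\sigma)=\sum_{A\ {\rm fits}\ \sigma}\prob(S_n=A)\,p(\sigma-A^\circ).
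\end{equation}
We also note the following fact.
\begin{itemize}
\item[$(*)$] For fixed $A$, the map $\sigma\mapsto\sigma-A^\circ$ is a
bijection from the partitions of $[n]$ which $A$ fits onto all partitions of
$[n]\setminus A^\circ$.
\end{itemize}
Indeed, the inverse map appends $A$ as a new block if $|A|=1$, and otherwise
adds $A^\circ$ to the block containing $\min A$.

\section{Coalescents with freeze}\label{freeze}

The processes in this section were defined in \cite{DGP}. Their states are
partitions of $[n]$ in which each block is labelled {\em active} or
{\em frozen}. Blocks keep their labels under restriction. Unless stated
otherwise, the initial state consists of $n$ active singletons.

A decrement matrix $q$ defines the {\em freeze-and-merge operation} $\FM_n$ as
follows. If there are $b\ge1$ active blocks, draw $k$ from $q(b:\cdot)$ and
select $k$ active blocks uniformly at random. If $k=1$, freeze the selected
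block. If $k\ge2$, replace the selected blocks by their union, which is active.
States with no active block are absorbing. The $\FM_n$ chain is absorbed within
$n$ steps, and its last state, without labels, is its {\em final partition}
$E_n$. The sequence $(\FM_n)$ is {\em consistent} if, for all $m<n$ and every
initial state, the restriction of the $\FM_n$ chain to $[m]$ becomes an $\FM_m$
chain once the steps at which it does not move are deleted.

The first lemma is the first-step argument of \Mohle\ \cite{moehle}, in the
setting of \cite[Lemma 4]{DGP}.

\begin{lemma}\label{first}
For every decrement matrix $q$ and every partition $\sigma$ of $[n]$,
$\prob(E_n=\sigma)=p_q(\sigma)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The first step selects
the singletons of a set $A$ with probability $\prob(S_n=A)$, and then $A$ fits
$E_n$. After this step, $[n]\setminus A^\circ$ consists of one point from each
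active block. The operation ignores the contents of blocks, so on these points
the process continues as a freeze-and-merge chain started from active
singletons. By $(*)$ and induction, the conditional probability of
$E_n=\sigma$ is $p_q(\sigma-A^\circ)$ if $A$ fits $\sigma$, and $0$ otherwise.
Now apply (\ref{setrec}).
\end{proof}

Given $(\Lambda,\rho)$, let $X_n$ be the continuous-time chain in which, when
there are $b$ active blocks, each of them freezes at rate $\rho$, and each set
of $k\ge2$ of them merges into an active block at rate $\lambda_{b,k}$. A
{\em standard $\Lambda$-coalescent freezing at rate $\rho$} is a process of
labelled partitions of $\Nat$ whose restriction to each $[n]$ is distributed as
$X_n$. Its {\em final partition} is the partition of $\Nat$ determined by the
states in which these restrictions are absorbed. The second lemma is the usual
consistency check, as in \cite{lambda,DGP}.

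\begin{lemma}\label{coal}
This process exists for every $(\Lambda,\rho)$. The jump chain of $X_n$ is the
$\FM_n$ chain with matrix $q_{\Lambda,\rho}$, and these operations $\FM_n$ are
consistent.
\end{lemma}

\begin{proof}
We claim that, from any initial state, the restriction of $X_{n+1}$ to $[n]$
has the transition rates of $X_n$. If $\{n+1\}$ is not an active block, then
restriction is a bijection on active blocks, and the rates agree. Suppose that
$\{n+1\}$ is an active block and that there are $b$ others. The restriction
does not move when $\{n+1\}$ freezes or merges with just one other block. Each
of the other blocks freezes at rate $\rho$, and any given $k\ge2$ of them
merge, with or without $\{n+1\}$, at rate
$\lambda_{b+1,k+1}+\lambda_{b+1,k}=\lambda_{b,k}$. This proves the claim, and
existence follows by Kolmogorov's extension theorem.

Dividing the rates by their total $\Phi(b)$ identifies the jump chain. The
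restrictions to $[m]$ of $X_n$ and of its jump chain visit the same sequence of
distinct states. By the claim this sequence is distributed as the jump chain
of $X_m$, which proves consistency.
\end{proof}

\section{Infinite partitions}\label{infinite}

Let $\Pi$ be an exchangeable random partition of $\Nat$ with EPPF $p$. Say that
a partition {\em separates} a set $B$ if no two points of $B$ share a block.
The probability that $\Pi$ separates a given set of $m$ points is
\[
s_m=p(\underbrace{1,\ldots,1}_{m}),\qquad s_0=s_1=1.
\]

\begin{lemma}\label{sep}
If $p$ satisfies {\rm(\ref{rec})} with a decrement matrix $q$, then for
$n\ge2$ and $1\le m\le n$
\begin{equation}\label{key}
s_m\,\prob\bigl(|S_n\cap[m]|\ge2\bigr)=m\,r_n\,(s_{m-1}-s_m).
\end{equation}
\end{lemma}

\begin{proof}
Sum (\ref{setrec}) over the partitions $\sigma$ of $[n]$ which separate $[m]$.
The left side becomes $s_m$. On the right, a set $A$ with $|A\cap[m]|\ge2$ fits
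no such $\sigma$, and contributes nothing.

Consider any other $A$. If $|A|\ge2$, then $A^\circ$ is disjoint from $[m]$,
because only the least element of $A$ can be in $[m]$. If $|A|=1$, then
$A^\circ$ is a singleton block of every partition which $A$ fits. In both cases,
a partition $\sigma$ which $A$ fits separates $[m]$ if and only if
$\sigma-A^\circ$ separates $[m]\setminus A^\circ$. So by $(*)$ and
(\ref{eppf}), the coefficient of $\prob(S_n=A)$ is the probability that $\Pi$
separates $[m]\setminus A^\circ$. This is $s_{m-1}$ if $A$ is one of the $m$
singletons in $[m]$, and $s_m$ otherwise. Hence
\[
s_m=s_m\,\prob\bigl(|S_n\cap[m]|\le1\bigr)+m\,r_n\,(s_{m-1}-s_m),
\]
which is (\ref{key}).
\end{proof}

\begin{lemma}\label{rep}
Suppose that $\Pi$ is not almost surely the one-block partition, and that $p$
satisfies {\rm(\ref{rec})} with a decrement matrix $q$. Then all $s_m$ are
positive, and $q=q_{\Lambda,1}$, where $\Lambda$ is determined from $p$ by
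\begin{equation}\label{moments}
\int_{[0,1]}(1-x)^{m-2}\Lambda(dx)=\frac{g_m-g_{m-1}}{m-1}\quad(m\ge2),
\qquad g_m:=m\Bigl(\frac{s_{m-1}}{s_m}-1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $s_2>0$, for otherwise any two integers would almost surely share a
block. Let $n\ge2$. If $r_n$ were $0$, then $S_n$ would always have at least
two points, and so would contain $\{1,2\}$ with positive probability, contrary
to (\ref{key}) with $m=2$. Thus $r_n>0$. For $m=n$, (\ref{key}) reduces to
$s_n=nr_ns_{n-1}$, so all $s_n$ are positive. We may therefore write
(\ref{key}) as
\begin{equation}\label{total}
\prob\bigl(|S_n\cap[m]|\ge2\bigr)=r_n\,g_m\qquad(1\le m\le n).
\end{equation}

Put $h(m-2)=(g_m-g_{m-1})/(m-1)$ for $m\ge2$. We claim that
\begin{equation}\label{diff}
\prob\bigl(S_n\cap[m]=[k]\bigr)=r_n\,\nabla^{k-2}h(m-k)
\qquad(2\le k\le m\le n).
\end{equation}
By (\ref{total}), $r_n(g_m-g_{m-1})$ is the probability that
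$S_n\cap[m]=\{i,m\}$ for some $i<m$. These $m-1$ events each have the same
probability as $S_n\cap[m]=[2]$, which gives (\ref{diff}) for $k=2$. For $k<m$,
splitting according to whether $m\in S_n$ and using symmetry again,
\[
\prob\bigl(S_n\cap[m]=[k+1]\bigr)
=\prob\bigl(S_n\cap[m-1]=[k]\bigr)-\prob\bigl(S_n\cap[m]=[k]\bigr).
\]
So (\ref{diff}) follows by induction on $k$.

By (\ref{diff}), all the differences $\nabla^jh(i)$ are nonnegative.
Hausdorff's theorem gives a unique $\Lambda$ satisfying (\ref{moments}). Taking
$m=n$ in (\ref{diff}) and using (\ref{hausdorff}), we get
\[
q(n:k)=r_n\binom nk\lambda_{n,k}\quad(2\le k\le n),\qquad q(n:1)=r_n\,n.
\]
Thus each row of $q$ is proportional to the same row of $q_{\Lambda,1}$. Both
rows sum to $1$, so they are equal.
\end{proof}

The four lemmas give the theorem of Dong, Gnedin and Pitman, together with
their complementary result that $p$ determines $q$
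\cite[Theorem 13 and Lemma 14]{DGP}.

\begin{theorem}\label{main}
Let $\Pi$ be an exchangeable random partition of $\Nat$ with EPPF $p$, and
suppose that $\Pi$ is not almost surely the one-block partition. Then the
following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $p$ satisfies \Mohle's recursion {\rm(\ref{rec})} with some
decrement matrix $q$.
\item[\rm(ii)] $p$ satisfies {\rm(\ref{rec})} with $q=q_{\Lambda,\rho}$, for
some finite nonnegative measure $\Lambda$ on $[0,1]$ and some $\rho>0$.
\item[\rm(iii)] $\Pi$ has the law of the final partition of a standard
$\Lambda$-coalescent freezing at rate $\rho$, for some such $(\Lambda,\rho)$.
\item[\rm(iv)] There is a consistent sequence $(\FM_n)$ whose final partitions
satisfy $E_n\ed\Pi_n$ for all $n$.
\end{itemize}
When they hold, the matrix in {\rm(i)} and {\rm(iv)} is unique and equals
$q_{\Lambda,\rho}$. The pair $(\Lambda,\rho)$ in {\rm(ii)} and {\rm(iii)} is
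unique up to a positive factor, and $\Lambda/\rho$ is the measure determined
by {\rm(\ref{moments})}.
\end{theorem}

\begin{proof}
Lemma \ref{rep} shows that (i) implies (ii). By Lemmas \ref{first} and
\ref{coal}, the final partition in (iii) has EPPF $p_q$ with
$q=q_{\Lambda,\rho}$, so (ii) implies (iii). Lemma \ref{coal} shows that (iii)
implies (iv), and Lemma \ref{first} that (iv) implies (i).

None of these implications changes the matrix, and by Lemma \ref{rep} the
matrix in (i) is determined by $p$. Finally, if $q=q_{\Lambda,\rho}$, then
\[
\frac1\rho\int_{[0,1]}x^{n-2}\Lambda(dx)=\frac{n\,q(n:n)}{q(n:1)}
\qquad(n\ge2).
\]
So $q$ determines the moments of $\Lambda/\rho$, which is therefore the measure
found in Lemma \ref{rep}.
\end{proof}

The statement in \cite{DGP} also admits pairs with $\rho=0$. These give
$p(1,1)=q(2:1)=0$, which is the excluded one-block case, so nothing is lost by
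requiring $\rho>0$. The partition into singletons is included, with
$\Lambda=0$.

\medskip\noindent
{\bf Example.} For Ewens' partition with parameter $\theta>0$ we have
$s_m/s_{m-1}=\theta/(\theta+m-1)$. Then $g_m=m(m-1)/\theta$, and all the
moments in (\ref{moments}) equal $2/\theta$. Hence
$\Lambda/\rho=(2/\theta)\delta_0$, which is Kingman's coalescent with mutation
rate $\theta/2$.

\section{Finite partitions}\label{finite}

The proof of Theorem \ref{main} is complete, and it made no use of the theorem
on finite partitions \cite[Theorem 9]{DGP} on which the original proof rests.
That theorem also follows quickly from (\ref{setrec}). The EPPF of an
exchangeable partition $\Pi_n$ of $[n]$ is defined by (\ref{eppf}) with
$F\subseteq[n]$, and $\Pi_m$ again denotes the restriction to $[m]$.

\begin{theorem}\label{fin}
Fix $n\ge2$ and a probability distribution $q(n:\cdot)$ on $[n]$. There is an
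exchangeable partition $\Pi_n$ of $[n]$, unique in law, whose EPPF satisfies
{\rm(\ref{rec})} for the sample size $n$. This EPPF also satisfies
{\rm(\ref{rec})} for each sample size $2\le m<n$, with
\begin{equation}\label{back}
q(m:k)=\frac{(m+1-k)\,q(m+1:k)+1_{\{k\ge2\}}(k+1)\,q(m+1:k+1)}
            {m+1-q(m+1:1)-2q(m+1:2)}.
\end{equation}
For the freeze-and-merge chains defined by these rows and $q(1:1)=1$, we have
$\Pi_m\ed E_m$ for all $m\le n$.
\end{theorem}

\begin{proof}
For a partition $\pi$ of $[n]$, let $\pi^A$ be the partition which $A$ fits and
which agrees with $\pi$ outside $A^\circ$. It is well defined by $(*)$. If
$\Pi_n$ is exchangeable and independent of $S_n$, then the right side of
(\ref{setrec}) is $\prob(\Pi_n^{S_n}=\sigma)$. So the recursion for the size
$n$ says that $\Pi_n^{S_n}\ed\Pi_n$. That right side depends only on the block
sizes of $\sigma$. Hence $\Pi_n\mapsto\Pi_n^{S_n}$ defines an affine map of the
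simplex of exchangeable laws into itself, and any fixed point is a solution.

Suppose that $\Pi_{m+1}^{S_{m+1}}\ed\Pi_{m+1}$, where $2\le m<n$. Call
$A\subseteq[m+1]$ {\em idle} if $m+1\in A$ and $|A|\le2$. If a partition $\pi$
of $[m+1]$ restricts to $\tau$ on $[m]$, then $\pi^A$ restricts to $\tau$ when
$A$ is idle, and to $\tau^{A\cap[m]}$ otherwise. The probability that $S_{m+1}$
is idle is $(q(m+1:1)+2q(m+1:2))/(m+1)<1$. Restricting to $[m]$ and cancelling
the idle terms gives $\Pi_m^{S_m}\ed\Pi_m$, where $S_m$ is distributed as
$S_{m+1}\cap[m]$ given that $S_{m+1}$ is not idle. This set is exchangeable,
and its size has the distribution (\ref{back}).

By downward induction, every solution satisfies (\ref{rec}) for all sizes up
to $n$. Its EPPF is thus $p_q$, which for these sizes depends only on the rows
specified. This proves uniqueness, and Lemma \ref{first} gives $\Pi_m\ed E_m$.
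\end{proof}

\section{Comparison with earlier work}\label{comparison}

The difficult part of Theorem \ref{main} is that the matrix in (i) has the form
(\ref{M}). In \cite{DGP} this rests on the following results.
\begin{enumerate}
\item Consistency of freeze-and-merge operations is equivalent to the backward
recursion (\ref{back}) (Lemmas 6 and 7 there).
\item Hence each single row of $q$ generates a consistent family of finite
partitions which solves (\ref{rec}) (Lemma 8 and Theorem 9).
\item That row admits no other solution, because a second Markov chain, the
sample-and-add chain, has only one stationary law (Lemma 10 and
Proposition 11).
\item The EPPF determines the matrix, by an induction over hook shapes
(Lemma 14).
\item A rescaling of the rows makes the backward recursion linear, after which
Hausdorff's theorem applies (Lemma 12).
\end{enumerate}
Our Lemmas \ref{sep} and \ref{rep} replace these five steps, and keep from them
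only the Pascal-triangle relation and the appeal to Hausdorff's theorem. They
involve no Markov chain, and they construct no second solution to be compared
with the given one.

Several ingredients are known. The case $m=n$ of (\ref{key}) is the product
formula for $p(1,\ldots,1)$ in the proof of \cite[Lemma 14]{DGP}. The number
$g_m$ turns out to be the total merger rate of $m$ blocks when $\rho=1$, and
individual rates are recovered from total rates by differencing in
\cite[Section 7]{DGP}, as Gnedin and Pitman \cite{RCS} had done for regenerative
compositions. Albuquerque, Mac\^edo and Ospina
\cite[Sections 2 and 4]{AMO} use the same relations between $s_m$, $g_m$ and
$h$ for a given $\Lambda$-coalescent. What we have not found in earlier work is
(\ref{key}) for $m<n$ and a matrix not assumed to be consistent. It is this
which shows that the differences of $h$ are, up to normalization, the entries
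of the given matrix.

The interpretation of (\ref{rec}) as a stationarity equation, used in Section
\ref{finite}, is from \cite{DGP}. Our operation $\pi\mapsto\pi^{S_n}$ is the
sample-and-add operation of that paper, except that the receiving block is
chosen by the least sampled element instead of a random one. The preference for
the least element, here and in the definition of $A^\circ$, is borrowed from the
lookdown construction of Donnelly and Kurtz \cite{DK}.

\end{document}
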